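\documentclass[parskip=half]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\Lie}{\mathscr L}
\newcommand{\DW}{\overline D}
\newcommand{\nb}{\overline\nabla}
\newcommand{\ee}{\mathfrak e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}

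\begin{document}
\title{Weighted energy bounds at conformal infinity via Dirac-Witten operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every vector field along a cross-section of the conformal boundary of an asymptotically locally anti-de Sitter spacetime defines an energy. We determine the future timelike fields whose energy is bounded below on maximal spin initial data sets with the dominant energy condition. In spatial dimension $n\ge3$, they are the fields that solve the conformal Killing equation to order $\lfloor n/2\rfloor$ at the cross-section. The boundary metric is arbitrary; it may rotate and depend on time. For $n=3$ it follows that all positively weighted integrals of the mass aspect are bounded below. For $n\ge5$, the weighted energy that Chru\'sciel and Wutte conjectured to be positive can be unbounded below on vacuum initial data sets.\\
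{\footnotesize 2020 \emph{Mathematics subject classification.} Primary: 83C40; Secondary: 53C21, 53C27.}
\end{abstract}

A first test for any notion of gravitational energy is whether it has a lower bound. For negative cosmological constant, the energy depends on a Lorentzian metric at conformal infinity and on a vector field there. The question of a lower bound arises whenever this field is future timelike (cf.~\cite{FKM}). It has been approached in two ways. One is Witten's spinor method \cite{Wit,GHHP,Wang,CH,CMT}. It needs a twistor spinor at infinity, and it controls the vector field obtained by squaring that spinor \cite{CS,Ral,CW}. The other uses hypersurfaces. It gives sharp bounds for the mass of time-symmetric data, for flat tori at infinity \cite{BH} and, under conditions on the horizon and the mass aspect, for hyperbolic surfaces \cite{LN}.

These results leave out general rotating or time-dependent boundaries. Even for the standard boundary they concern only a finite-dimensional family of vector fields. For instance, the hyperbolic positive mass theorem controls the integrals of the mass aspect against those positive functions on the sphere that are restrictions of affine functions. In dimension three, we will see that any positive weight can be used.

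\begin{cor}\label{cor:aspect}
Let $(\Sigma,\gamma)$ be a closed connected orientable surface of constant curvature $c$, and let $f\in C^\infty(\Sigma)$ be positive. There is a constant $C=C(\Sigma,\gamma,f)$ with the following property. Suppose that $(M,g)$ is a complete orientable $3$-manifold such that
\begin{itemize}
\item $\scal^g\ge-6$, and
\item on one end, $g=ds^2+(r-\frac c{4r})^2(\gamma+r^{-3}m)$ up to an error that is $O(r^{-4})$ together with two covariant derivatives, where $r=e^s$ and $m$ is a smooth symmetric $2$-tensor on $\Sigma$.
\end{itemize}
Then $\int_\Sigma f\tr^\gamma(m)\ge-C$.
\end{cor}

This is a special case of a theorem on initial data sets, that is, pairs $(g,k)$ of a Riemannian metric and a symmetric $2$-tensor on a manifold of dimension $n\ge3$. We normalize the cosmological constant to $-\frac12n(n-1)$. The \emph{energy density} and \emph{momentum density} are then
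\[
\rho=\tfrac12\bigl(\scal^g+n(n-1)+(\tr k)^2-|k|^2\bigr),\qquad j=\div k-d\tr k .
\]
The pair is \emph{maximal} if $\tr k=0$, and \emph{vacuum} if $\rho$ and $j$ vanish.

At infinity we prescribe a time-oriented Lorentzian $n$-manifold $(\mathscr I,\bar\gamma)$ and a closed connected spacelike spin hypersurface $(\Sigma,\gamma)$ in it. Let $t$ be the signed Lorentzian distance from $\Sigma$. The Einstein equations and the maximal surface equation produce from these data a \emph{model end} $(g_0,k_0)$ on $[s_0,\infty)\times\Sigma$, see Lemma~\ref{lem:model}. Its metric is asymptotic to $g_\infty=ds^2+r^2\gamma$, where $r=e^s$. We call an initial data set $(g,k)$ on a connected spin manifold $M$ without boundary \emph{admissible} if
\begin{itemize}
\item $g$ is complete, $\tr k=0$ and the dominant energy condition $\rho\ge|j|$ holds, and
\item $M$ has an end $[s_1,\infty)\times\Sigma$ on which $r\rho$ is integrable and on which $h=g-g_0$ and $p=k-k_0$ satisfy, for some $\tau\in(n-1,n)$,
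\[
|(h,p)|_*:=|h|+|\nabla h|+|\nabla^2h|+|p|+|\nabla p|=O(r^{-\tau}).
\]
\end{itemize}
There is no further condition on the topology of $M$ or on its other ends.

Let $X=N_\infty\partial_t+Y_\infty$ be a vector field along $\Sigma$, with $Y_\infty$ tangent to $\Sigma$. Put $N=rN_\infty$ and let $Y$ be the lift of $Y_\infty$ to the product. The \emph{energy} with respect to $X$ is $E_X(g,k)=\lim_{R\to\infty}\int_{\{r=R\}}\mathbb U(\nu)$, where $\nu$ is the outward unit normal and
\[
\mathbb U=\tfrac12\bigl(N(\div h-d\tr h)+(\tr h)\,dN-h(\nabla N,\cdot)\bigr)+p(Y,\cdot)-(\tr p)\,Y^\flat
\]
is computed with $g_0$. The limit exists by \eqref{eq:energy} below. It is the usual Hamiltonian boundary term, and it corresponds to the holographic charge of $X$ up to normalization and an additive constant (cf.~\cite{PS,CW}).

\begin{thm}\label{thm:main}
If $X$ is future timelike, then the following are equivalent:
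\begin{itemize}
\item[(a)] $E_X$ is bounded below on the class of admissible initial data sets.
\item[(b)] $E_X$ is bounded below on the class of admissible vacuum initial data sets.
\item[(c)] There are an extension of $X$ to a neighborhood of $\Sigma$ in $\mathscr I$ and a smooth function $\omega$ with $\Lie_X\bar\gamma-2\omega\bar\gamma=O(t^{\lfloor n/2\rfloor})$.
\end{itemize}
If instead $N_\infty<|Y_\infty|$ at some point, then (a) fails.
\end{thm}

For $n=3$ every orientable $M$ is spin, and (c) says that moving $\Sigma$ along $X$ preserves its conformal class to first order. In any dimension, (c) holds for conformal Killing fields. Hence the theorem bounds the Hamiltonian of every stationary boundary without ergoregion. If the boundary rotates, this Hamiltonian contains a momentum term, so the bound is not a statement about scalar curvature alone.

\begin{ex}
Consider $\bar\gamma=-dt^2+d\theta^2+\sin^2\theta\,(d\phi-\Omega\,dt)^2$ on $\R\times S^2$, where $\Omega$ is a smooth axisymmetric function. The energy of the Killing field $\partial_t$ is bounded below if $|\Omega|\sin\theta<1$ everywhere. It is unbounded below if $|\Omega|\sin\theta>1$ somewhere. Crisford, Horowitz and Santos \cite{CHS} expected unboundedness in the presence of an ergoregion. Our examples for this case contain matter.
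\end{ex}

For static boundaries the theorem separates dimension three from all higher ones.

\begin{cor}\label{cor:static}
Let $\bar\gamma=-dt^2+\gamma$ and $X=f\partial_t$ with $f\in C^\infty(\Sigma)$ positive.
\begin{itemize}
\item If $n=3$, then $E_X$ is bounded below.
\item If $n\ge4$ and the trace-free Hessian of $f$ is not identically zero, then $E_X$ is unbounded below on admissible vacuum initial data sets.
\end{itemize}
\end{cor}

The closest earlier result is due to Chru\'sciel and Wutte \cite{CW}. For $n=3$ and $\bar\gamma=-dt^2+\gamma$, they show that the holographic charge of $|\varphi|^2\partial_t$ is non-negative if $\varphi$ is a twistor spinor on $(\Sigma,\gamma)$. Their bound is sharp and does not need maximality. Our constant is not explicit, but we need neither a static boundary nor a twistor spinor. They conjecture that their result extends to $n\ge5$.

For initial data sets, this conjecture is false. Take $\gamma=f^2\gamma_1$ with $\gamma_1$ the round metric, where $f>0$ is constant on some open set but not everywhere. A Killing spinor of unit length for $\gamma_1$ rescales to a twistor spinor for $\gamma$ with $|\varphi|^2=f$. The gradient of $f$ is not a conformal Killing field, since such a field cannot vanish on an open set unless it is zero. So Corollary~\ref{cor:static} applies.\footnote{It also applies for $n=4$. In that case positivity is stated in \cite{CW} by reference to \cite{CS}, where the boundary is required to be conformally Einstein.} We do not construct developments of these data with a smooth conformal boundary.

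The mechanism behind these examples goes back to Chru\'sciel, Galloway, Nguyen and Paetz \cite{CGNP}, who redistribute the mass aspect at an arbitrarily small cost in mass when $n\ge4$. Corollary~\ref{cor:aspect} shows that there is an obstruction to free redistribution when $n=3$. It is a gravitational analogue of a spatially averaged quantum energy inequality; such inequalities are known to fail in four spacetime dimensions \cite{FHR}. We leave open the cases of non-maximal data, of non-spin manifolds, and of causal fields $X$ that are not everywhere timelike.

Our starting point is the idea, used by Gl\"ockle \cite{Gl} for initial data rigidity, that the Dirac-Witten operator is a Callias operator in the sense of \cite{CZ} and sees $k$ only through its trace. As in \cite{Gl}, we encode the negative curvature bound by an umbilic second fundamental form and impose a chirality condition, here at infinity. For maximal data, one and the same operator belongs to all pairs $(g,\vartheta k)$. Taking $\vartheta<1$ makes the Schr\"odinger-Lichnerowicz formula coercive in $k$ as well as in the derivative of the spinor.

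Without a twistor spinor, Witten's bulk integral diverges \cite{CS}. The divergence has to be subtracted on a manifold that may resemble the model only arbitrarily far out. We therefore use so many spinors at once that their values determine a point of the model end and a frame at that point. The counterterm then becomes the divergence of a vector field built from the spinors alone, as in Weyl's sufficiency theory for multiple integrals \cite{Weyl}.

Section~\ref{sec:model} describes the model end, and Section~\ref{sec:DW} constructs the spinors on it. In Section~\ref{sec:range} we prove the results above, assuming one integral inequality. That inequality is established in Section~\ref{sec:counter}.

\section{Initial data near conformal infinity}\label{sec:model}
Here we construct the model end and translate condition (c) into a decay rate on it.

We identify orthonormal frames of $g_\infty$ with those of $ds^2+\gamma$ by rescaling. Frames of nearby metrics are identified with these through the positive square root. Tensors and spinors are always understood through their frame components. In particular, a tensor on $\Sigma$ stands for the tensor on the end whose frame components do not depend on $s$. We write $\cO(r^\alpha)$ for a quantity whose components are $O(r^\alpha)$ together with all derivatives for $ds^2+\gamma$. Indices $a,b$ refer to an orthonormal frame of $\Sigma$, and $\nu=\partial_s$.

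Set $x=1/r$. By Fefferman and Graham \cite{FG}, there is an even polynomial $\bar\gamma_x=\bar\gamma+O(x^2)$ of degree less than $n$ such that $\bar g=x^{-2}(dx^2+\bar\gamma_x)$ satisfies $\Ric+n\bar g=O(x^n)$ in frame components. Its coefficients are determined recursively by
\begin{equation}\label{eq:FG}
x\bar\gamma_x''+(1-n)\bar\gamma_x'-(\tr\bar\gamma_x')\bar\gamma_x-x\bar\gamma_x'\bar\gamma_x^{-1}\bar\gamma_x'+\tfrac x2(\tr\bar\gamma_x')\bar\gamma_x'-2x\Ric(\bar\gamma_x)=O(x^{n-1}).
\end{equation}

\begin{lem}\label{lem:model}
There is a maximal pair $(g_0,k_0)$ with
\[
g_0=g_\infty+\cO(r^{-2}),\qquad k_0=r^{-1}k_\infty+\cO(r^{-2}),\qquad(\rho_0,j_0)=\cO(r^{-n-1/2}),
\]
where $k_\infty$ is the trace-free second fundamental form of $\Sigma\subset\mathscr I$. Up to $\cO(r^{-n}\log r)$, it is induced by $\bar g$ on a hypersurface $\{t=F\}$, where $F=O(x^2)$ is a polynomial in $x$ with coefficients in $C^\infty(\Sigma)$.
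\end{lem}
\begin{proof}
The hypersurface $\{t=0\}$ has $\tr k=O(x)$. Adding $x^mF_m$ to $F$ changes $\tr k$ by $m(m-1-n)x^{m-1}F_m+O(x^m)$. Using $m=2,\dots,n$, we achieve $\tr k=O(x^n)$. The induced data have the first two expansions. Note in particular that $k(\nu,\nu)=x\partial_x^2F-\partial_xF+O(x^2)=O(x^2)$.

Replace $k$ by its trace-free part. Then $(\rho,j)$ is smooth in $x$ and vanishes to order $n$. Multiplying $g$ by $1+sr^{-n}w$, with $w\in C^\infty(\Sigma)$, changes $2\rho$ by $(n^2-1)r^{-n}w$ to leading order. Adding $sr^{-n}p$ to $k$, where $p$ is trace-free with components independent of $s$, changes $j$ by $r^{-n}p(\nu,\cdot)$ to leading order. Suitable $w$ and $p$ remove the terms of order $x^n$ and leave $(\rho,j)=\cO(r^{-n-1}\log r)$.
\end{proof}

We fix this model end. Given $N=rN_\infty+\cO(1)$ and $Y=rY_\infty+\cO(1)$, put $\cC(g,k)=N\rho+j(Y)$. Let $\kappa=(\kappa_g,\kappa_k)$ be the image of $(N,Y)$ under the formal adjoint of the linearization of $(\rho,j)$ at $(g_0,k_0)$. Taylor expansion and the Leibniz rule give, for $|(h,p)|_*$ small,
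\begin{equation}\label{eq:energy}
\cC(g_0+h,k_0+p)-\cC(g_0,k_0)=\div(\mathbb U+\mathbb U')+\la\kappa,(h,p)\ra+O\bigl(r|(h,p)|_*^2\bigr).
\end{equation}
Here $\mathbb U'$ is a contraction of $k_0\otimes Y\otimes h$, so it is $O(|h|)$. As $\tau>n-1$, neither $\mathbb U'$ nor the $\cO(1)$-terms of $(N,Y)$ contribute to the flux at infinity. We may therefore choose these terms as we like.

\begin{lem}\label{lem:KID}
We can choose $N=rN_\infty+\cO(r^{-1})$ and $Y=rY_\infty+\cO(1)$ such that the following holds.
\begin{itemize}
\item If $X$ satisfies (c), then $\kappa=\cO(r^{(1-n)/2})$.
\item Otherwise $\kappa=r^{-\ell}\kappa_\infty+o(r^{-\ell})$, where $\ell$ is an integer with $0\le\ell\le\frac n2-1$ and $\kappa_\infty\not\equiv0$ is a pair of trace-free symmetric $2$-tensors on $\Sigma$.
\end{itemize}
\end{lem}
In both cases $\kappa$ is bounded, so \eqref{eq:energy} shows that $E_X$ exists and is finite.
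\begin{proof}
Write $H_0=\Lie_X\bar\gamma-2\omega\bar\gamma$. In the first case $H_0=O(t^\ell)$ with $\ell=\lfloor n/2\rfloor\ge\frac{n-1}2$.

In the second case we choose the extension as follows. The equation $\tr H_0|_{\{t=\mathrm{const}\}}=0$ expresses $\omega$ through $X$ and its tangential derivatives. The equation $H_0(\partial_t,\cdot)=0$ then does the same for $\partial_tX$. Both can thus be solved to any order in $t$. Since (c) fails, we get $H_0=t^\ell T+O(t^{\ell+1})$ with $\ell<\lfloor n/2\rfloor$ and $T\not\equiv0$ a trace-free tensor on $\Sigma$.

In either case let
\[
\bar X=X+\omega x\partial_x-\int_0^xx'\operatorname{grad}^{\bar\gamma_{x'}}\omega\,dx' .
\]
Let $N$ and $Y$ be its normal and tangential parts along $\{t=F\}$. They have the required form. Moreover $\Lie_{\bar X}\bar g=x^{-2}H_x$, where $H_x$ has no $dx$-components.

By diffeomorphism invariance, $H_x$ solves the linearization of \eqref{eq:FG}. For $0<m<n$, this equation determines the coefficient of $x^m$ from at most two derivatives of the coefficients of index at most $m-2$. Hence $H_x=O((|t|+x)^\ell)$. In the second case, the linearized Ricci operator maps $t^mT$ to $\frac12\partial_t^2(t^m)T$ up to terms of higher order in $t$. Therefore $H_x=q(t,x)T+O((|t|+x)^{\ell+1})$, where
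\[
q=\sum_{2i\le\ell}c_ix^{2i}t^{\ell-2i},\qquad c_0=1,\qquad 2i(2i-n)c_i=(\ell-2i+2)(\ell-2i+1)c_{i-1}.
\]
None of the $c_i$ is zero.

Let $(\dot g,\dot k)$ be the variation of the induced data under the variation $\Lie_{\bar X}\bar g$ of $\bar g$. The Hamiltonian form of the Einstein equations \cite{Mon} gives
\[
\kappa_k=-\tfrac12\bigl(\dot g-(\tr\dot g)g\bigr),\qquad\kappa_g=\tfrac12\bigl(\dot k-(\tr\dot k)g\bigr)+k*\dot g ,
\]
where $*$ denotes a contraction. This holds up to $\cO(r^{1-n}\log r)=o(r^{-\ell})$, which accounts for the error in the Einstein equations and for the corrections in Lemma~\ref{lem:model}. Since $F=O(x^2)$, we obtain $\kappa=\cO(r^{-\ell})$. In the second case $\dot g=q(0,x)T$ and $\dot k=\frac12x\,\partial_tq(0,x)T$ up to $O(x^{\ell+1})$. The first is a non-zero multiple of $x^\ell T$ if $\ell$ is even, and the second is if $\ell$ is odd.
\end{proof}

\section{Dirac-Witten operators of maximal initial data}\label{sec:DW}
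In this section $X$ is future timelike, and we fix $\vartheta\in(0,1)$ with $|Y_\infty|<\vartheta N_\infty$ on $\Sigma$.

Let $\Delta$ be a Hermitian vector space with pairwise anticommuting operators $e_1,\dots,e_n,e_0,\sigma$. We require that $e_1,\dots,e_n$ are skew-adjoint with square $-1$, and that $e_0$ and $\sigma$ are self-adjoint involutions. By a \emph{spinor} we mean a $d$-tuple of sections of the associated bundle, where $d$ is chosen below. Equivalently, it is a $\Spin(n)$-equivariant map from the spin structure to $\Sp=\Hom(\C^d,\Delta)$. On $\Sp$ we use the real scalar product $\la\psi,\psi'\ra=\operatorname{Re}\tr(\psi'\psi^*)$. Set
\[
\nb_i=\nabla_i-\tfrac12e_i\sigma,\qquad\DW=\sum_ie_i\nb_i=D+\tfrac n2\sigma .
\]
This Callias operator is the Dirac-Witten operator of $(g,-g)$, with $\sigma$ in the role of the unit normal. If $\tr k=0$, it is also the Dirac operator of the connection $\nb_i+\frac\vartheta2k(e_i)e_0$. To a spinor $\psi$ we attach $u=|\psi|^2$ and the vector fields
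\[
U^i=\la\psi,e_i\sigma\psi\ra,\qquad J^i=\la\psi,e_ie_0\psi\ra,\qquad W^i=\la\psi,\nb_i\psi+e_i\DW\psi\ra,\qquad V=W+\tfrac\vartheta2k(J).
\]
They satisfy $|U|\le u$, $|J|\le u$ and
\begin{equation}\label{eq:current}
\nabla u=U+2\la\nb\psi,\psi\ra,\qquad\div U=nu-2\la\DW\psi,\sigma\psi\ra .
\end{equation}
For $\delta=(\delta_i)\in\R^n\otimes\Sp$ and a symmetric $2$-tensor $K$, define
\[
Q(\delta,K)=|\delta|^2-\Bigl|\sum_ie_i\delta_i\Bigr|^2+\frac{\vartheta}{|\psi|}\sum_i\la\delta_i,K(e_i)e_0\psi\ra+\tfrac14|K|^2 ,
\]
where the third term is read as zero if $\psi=0$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:Q}
Q(\delta,K)\ge\tfrac{1-\vartheta}4\bigl(|\delta|^2+|K|^2\bigr)-\Bigl|\sum_ie_i\delta_i\Bigr|^2 .
\end{equation}

\begin{lem}\label{lem:SL}
For maximal data, $\div V=\frac12\bigl(u\rho+\vartheta j(J)\bigr)+Q(\nb\psi,\sqrt u\,k)$.
\end{lem}
\begin{proof}
The Schr\"odinger-Lichnerowicz formula for $(g,-g)$ reads
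\[
\div W=|\nb\psi|^2-|\DW\psi|^2+\tfrac u4\bigl(\scal+n(n-1)\bigr),
\]
and $\scal+n(n-1)=2\rho+|k|^2$. Further, $\div k(J)=j(J)+2\sum_i\la\nabla_i\psi,k(e_i)e_0\psi\ra$. In the last sum, $\nabla$ may be replaced by $\nb$ because $\sum_ie_ik(e_i)=-\tr k=0$.
\end{proof}

Now fix a spin structure on $\Sigma$. The corresponding spin structure of the model end is a cylinder $P_0=[s_0,\infty)\times P$ over a compact manifold $P$.

\begin{prop}\label{prop:psi0}
For some $d$ there is a spinor $\psi_0\colon P_0\to\Sp$ on the model end such that, with $\Xi=\nb\psi_0$,
\begin{itemize}
\item[(i)] $\psi_0=r^{1/2}(\varphi+\cO(r^{-1}))$, where $\varphi\colon P\to\Sp$ and $r^{1/2}\varphi$ embeds $\R\times P$ into $\Sp$,
\item[(ii)] $\Xi=\cO(r^{-1/2})$ and $\DW\psi_0=\cO(r^{1/2-n})$,
\item[(iii)] $|\psi_0|^2=N+\cO(r^{-1})$ and $\vartheta J(\psi_0)=Y+\cO(1)$,
\item[(iv)] $\la2\Xi_i+\vartheta k_0(e_i)e_0\psi_0,\beta\psi_0\ra=\cO(r^{-1})$ for $\beta=1$ and for $\beta\in\mathfrak{spin}(n)$.
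\end{itemize}
\end{prop}
\begin{proof}
We first choose $\varphi$. Let $\Delta_\pm\to\Sigma$ be the eigenbundles of the chirality operator $\nu\sigma$. They are preserved by $e_a$, by $e_0$ and by the connection $\nabla^\Sigma$ of $\gamma$, and they are exchanged by $\nu$. With $c=1/\operatorname{rank}\Delta_+$ and $v=-\frac12(\nabla N_\infty+k_\infty(Y_\infty))$, consider the endomorphisms
\[
S=c\bigl(N_\infty+\vartheta^{-1}Y_\infty e_0\bigr),\qquad
G_a=c\Bigl(\tfrac12k_\infty(e_a)Y_\infty+e_av+\tfrac1{2\vartheta}(\nabla^\Sigma_aY_\infty)e_0\Bigr)
\]
of $\Delta_+$. Then $S$ is positive definite and $G+G^*=\nabla^\Sigma S$. Hence, with $B=S^{1/2}$, the one-form $A=B^{-1}(G-(\nabla^\Sigma B)B)B^{-1}$ is skew-adjoint.

By a theorem of Narasimhan and Ramanan \cite{NR}, every unitary connection over a compact manifold is induced by an isometric embedding of the bundle into a trivial bundle. Applied to $\nabla^\Sigma-A$, it yields $\varphi'\in\Gamma(\Hom(\C^d,\Delta_+))$ with $\varphi'\varphi'^*=1$ and $(\nabla^\Sigma\varphi')\varphi'^*=A$. So $\varphi=B\varphi'$ satisfies
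\begin{equation}\label{eq:phi}
\varphi\varphi^*=S,\qquad(\nabla^\Sigma_a\varphi)\varphi^*=G_a .
\end{equation}
Choose an embedding $(z^\alpha)$ of $\Sigma$ into a unit sphere with all $z^\alpha>0$. Replace $\varphi$ by the longer tuple $(z^\alpha\varphi)_\alpha$. This preserves \eqref{eq:phi}.

The value of $s$ and the point of $\Sigma$ can now be recovered smoothly from the norms of the blocks of $r^{1/2}\varphi$. Suppose that $\Lambda\in\Spin(n)$ fixes a value of $\varphi$. Then it fixes $U(\varphi)=N_\infty\nu$ and acts trivially on the image $\Delta_+$ of $\varphi$. Thus it commutes with all $e_a$ on $\Delta_+$, and so $\Lambda=1$. This proves that $r^{1/2}\varphi$ is an embedding.

Next we solve the Dirac equation asymptotically. Up to first-order operators with coefficients in $\cO(r^{-2})$,
\[
\nb_\nu=\partial_s-\tfrac12\nu\sigma,\qquad\nb_a=r^{-1}\nabla^\Sigma_a-\tfrac12e_a(\nu+\sigma),\qquad r^{-1/2}\DW r^{1/2}=\nu(\partial_s+n\pi_-)+r^{-1}D^\Sigma .
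\]
Here $D^\Sigma=\sum_ae_a\nabla^\Sigma_a$, and $\pi_-$ is the projection onto $\Delta_-$. For $0<\alpha<n$, the operator $\partial_s+n\pi_-$ maps $\cO(r^{-\alpha})$ onto itself: integrate from infinity on $\Delta_+$ and from $s_0$ on $\Delta_-$. Starting from $r^{1/2}\varphi$ and correcting for $\alpha=1,\dots,n-1$, we obtain
\[
\psi_0=r^{1/2}\Bigl(\varphi+\tfrac1{n-1}r^{-1}\nu D^\Sigma\varphi+\cO(r^{-2})\Bigr),\qquad\DW\psi_0=\cO(r^{1/2-n}).
\]
It follows that
\[
\Xi_\nu=\cO(r^{-3/2}),\qquad\Xi_a=r^{-1/2}T_a+\cO(r^{-3/2}),\qquad T_a=\nabla^\Sigma_a\varphi+\tfrac1{n-1}e_aD^\Sigma\varphi .
\]
This gives (i) and (ii).

For the remaining claims, note that a product of an even, positive number of distinct operators among the $e_a$ and $e_0$ has trace zero on $\Delta_+$, as it anticommutes with its factors. Together with \eqref{eq:phi} and $\nu D^\Sigma\varphi\perp\varphi$, this proves (iii).

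Claim (iv) is clear for $e_i=\nu$. Otherwise its leading term is $\la2T_a+\vartheta k_\infty(e_a)e_0\varphi,\beta\varphi\ra$. This vanishes for $\beta=e_b\nu$ because $\Delta_+\perp\Delta_-$. For the other $\beta$, we compute modulo terms of the form $\beta'e_0$ with $\beta'$ odd in the $e_a$. Since $\tr k_\infty=0$, equation \eqref{eq:phi} gives
\[
2T_a\varphi^*\equiv c\,k_\infty(e_a)Y_\infty,\qquad\vartheta k_\infty(e_a)e_0\varphi\varphi^*\equiv-c\,k_\infty(e_a)Y_\infty .
\]
These two terms cancel. The omitted ones have trace zero against $\beta=1$ and $\beta=e_be_{b'}$.
\end{proof}

\section{The range of the energy}\label{sec:range}
The lower bound rests on the following integrated Schr\"odinger-Lichnerowicz inequality, which is proved in Section~\ref{sec:counter}. It involves no energy condition.

\begin{thm}\label{thm:key}
Let $X$ be future timelike and satisfy (c). There are a constant $C$ and smooth equivariant maps $\mathcal N\colon\Sp\to\R$ and $\mathcal Y\colon\Sp\to\R^n$ with the following properties.
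\begin{itemize}
\item $\mathcal N\ge|\mathcal Y|$ and $\mathcal N(0)=0$. For large $r$, $\mathcal N(\psi_0)=N$ and $\mathcal Y(\psi_0)=Y$.
\item Let $(g,k)$ be maximal data on a spin manifold $M$ without boundary, and let $\psi$ be a spinor. Assume that $(g,k,\psi)=(g_0,k_0,\psi_0)$ on an end $[s_1,\infty)\times\Sigma$, and that $\psi$ vanishes outside the union of this end and a compact set. Then
\[
\int_M\mathcal N(\psi)\rho+j(\mathcal Y(\psi))\le4\|\DW\psi\|_{L^2}^2+C .
\]
\end{itemize}
\end{thm}
The point is that $C$ does not depend on $s_1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, (c)$\Rightarrow$(a)]
Let $(M,g,k)$ be admissible. As $\Sigma$ has finitely many spin structures, we may fix the one induced by $M$. Regard $\psi_0$ as a spinor for $g$, cut it off near the boundary of the end and extend it by zero. Then $\DW\psi_0=O(r^{1/2-\tau})$ is square integrable, because $2\tau>n$.

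Since $g$ is complete, $D$ is essentially self-adjoint \cite[Thm.~II.5.7]{LM}, and hence so is $\DW$. Moreover $\DW^2=D^2+\frac{n^2}4$. Thus $\DW$ maps the compactly supported spinors onto a dense subspace of $L^2$. We can therefore change $\psi_0$ on a compact set to a spinor $\psi$ with $\|\DW\psi\|_{L^2}<1$.

For large $R$, interpolate on $\{R\le r\le2R\}$ between $g$ and $g_0$, and between the frame components of $k$ and $k_0$. This gives maximal data $(g_R,k_R)$ that agree with the model on $\{r\ge2R\}$ and with $(g,k)$ off $\{r\ge R\}$. They differ from the model by $O(r^{-\tau})$, uniformly in $R$. Hence $\|\DW\psi\|_{L^2}<1$ also holds for $g_R$ when $R$ is large.

Apply Theorem~\ref{thm:key} to $(g_R,k_R,\psi)$. Off $\{r\ge R\}$, the integrand is non-negative by the dominant energy condition. On $\{r\ge R\}$, it equals $\cC(g_R,k_R)+O(r^{1-2\tau})$. By \eqref{eq:energy}, its integral over that set tends to $-E_X(g,k)$ as $R\to\infty$. We conclude that $E_X(g,k)\ge-4-C$.
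\end{proof}

The implication (a)$\Rightarrow$(b) is trivial. For the other claims we use the following facts about the conformal method \cite{AC,Lee,GS}. Consider a connected asymptotically hyperbolic manifold with a $C^{2,\alpha}$ conformal compactification. Write $C^{m,\alpha}_\beta=r^{-\beta}C^{m,\alpha}$, and let $^\circ$ denote the trace-free part. For $-1<\beta<n$, the operators $Z\mapsto\div(\Lie_Zg)^\circ$ and $\nabla^*\nabla+n+b$ are isomorphisms $C^{2,\alpha}_\beta\to C^{0,\alpha}_\beta$, where $b$ is any non-negative function in $C^{0,\alpha}_1$. Moreover, if $k\in C^{1,\alpha}_1$ is trace-free and divergence-free, then $(w^{4/(n-2)}g,w^{-2}k)$ is vacuum for some positive function $w$ tending to $1$. If the energy density of $(g,k)$ lies in $C^{0,\alpha}_\tau$ with $0<\tau<n$, then $w-1\in C^{2,\alpha}_\tau$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, remaining claims]
Fix $\tau\in(n-1,n)$ and a small $\alpha>0$. On $M=\R\times\Sigma$, choose maximal data that equal the model on both ends, and extend $r$ to a function $r\ge1$. By the facts just quoted, these data can be corrected to admissible vacuum data $(g_1,k_1)$, which differ from the model by an element of $C^{2,\alpha}_\tau\times C^{1,\alpha}_\tau$. Formula \eqref{eq:energy} holds with $(g_1,k_1)$ in place of $(g_0,k_0)$. This changes $\kappa$ by $O(r^{1-\tau})$, and the flux at infinity becomes $E_X(g,k)-E_X(g_1,k_1)$.

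Given a small seed $(h_1,p_1)$, we look for data of the form
\[
g=(1+w)^{4/(n-2)}(g_1+h_1),\qquad k=(1+w)^{-2}(k_1+p_1+\Lie_Zg_1)^\circ ,
\]
where the trace is removed with respect to $g$. At the origin, the derivative of $(\rho,j)$ with respect to $(w,Z)$ is
\[
(w,Z)\mapsto\Bigl(\tfrac{2(n-1)}{n-2}\bigl(\nabla^*\nabla+n+|k_1|^2\bigr)w-\la k_1,\Lie_Zg_1\ra,\ \div(\Lie_Zg_1)^\circ\Bigr).
\]
It is invertible for every weight in $(-1,n)$.

For $0\le\beta\le\frac n2$ and large $R$, we use the H\"older norms $\|\cdot\|_\beta+R^{\beta-\tau}\|\cdot\|_\tau$. They correspond to the weight $\varpi=\min(r^{-\beta},R^{\tau-\beta}r^{-\tau})$. The inverse is bounded in these norms uniformly in $R$. So are the quadratic terms, since $\varpi\le1$. Suppose that the seed and a prescribed value of $(\rho,j)$ are small, independently of $R$. Then the contraction principle gives a solution $(w,Z)$ whose norm is at most $C$ times that of the error at $(w,Z)=0$. It is smooth by elliptic regularity. We note that
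\[
\int r\varpi^2\le CI_R,\qquad\text{where }I_R=\int_1^Rr^{n-2\beta-1}dr\to\infty\text{ as }R\to\infty .
\]
Let $0\le\chi\le1$ be a cut-off function on the distinguished end that is supported in $\{R_0\le r\le2R\}$, equals $1$ on $\{2R_0\le r\le R\}$ and has uniformly bounded $s$-derivatives.

Suppose first that (c) fails. With $\ell$ and $\kappa_\infty$ from Lemma~\ref{lem:KID}, take $\beta=\ell+1$ and $(h_1,p_1)=\varepsilon\chi r^{-\beta}\kappa_\infty$, and prescribe $(\rho,j)=0$. The seed is tangential and trace-free, derivatives along $\Sigma$ carry a factor $r^{-1}$, and $k_1=O(r^{-1})$. So the linearized constraints of the seed are $O(\varepsilon r^{-\beta-1})$, with support in that of $\chi$. We obtain admissible vacuum data with
\[
(g-g_1,k-k_1)=(h_1,p_1)+O\bigl((\varepsilon/R_0+\varepsilon^2)\varpi\bigr)
\]
in the norm $|\cdot|_*$. Since $\beta+\tau>n$, we also have $\int|\kappa|\varpi\le CI_R$. Integrating \eqref{eq:energy} over the end yields
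\[
E_X(g,k)\le-c\,\varepsilon I_R+C(\varepsilon/R_0+\varepsilon^2)I_R+C(R_0),
\]
where $c>0$ and $C$ do not depend on $\varepsilon$, $R_0$ or $R$. Fix $R_0$ large and $\varepsilon$ small. Letting $R\to\infty$ shows that (b) fails.

Suppose finally that $N_\infty<|Y_\infty|$ somewhere. Choose a function $\rho_\infty\ge0$ and a one-form $v$ on $\Sigma$ with $|v|<1$ and $\int_\Sigma\rho_\infty(N_\infty+v(Y_\infty))<0$. Take $\beta=0$ and no seed, and prescribe $(\rho,j)=\varepsilon\chi\rho_\infty(1,v)$. Then $(g-g_1,k-k_1)=O(\varepsilon\varpi)$, so the dominant energy condition holds for $R_0$ large and $\varepsilon$ small. As $\kappa$ is bounded, \eqref{eq:energy} gives
\[
E_X(g,k)\le-c\,\varepsilon R^n+C\varepsilon R^{n-1}+C\varepsilon^2R^n+C(R_0).
\]
For small fixed $\varepsilon$, this tends to $-\infty$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:aspect} and~\ref{cor:static}]
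For $\bar\gamma=-dt^2+\gamma$, the extension $X=f\partial_t+t\nabla f$ has $\Lie_X\bar\gamma=2t\nabla^2f$. So (c) holds if $n=3$. Conversely, suppose that some extension satisfies $\Lie_X\bar\gamma-2\omega\bar\gamma=O(t^2)$. The mixed components force its tangential part to be $t\nabla f+O(t^2)$. The tangential components then force $(\nabla^2f)^\circ=0$. This proves Corollary~\ref{cor:static}.

In Corollary~\ref{cor:aspect}, the model end is $g_0=ds^2+(r^2-\frac c2)\gamma$ with $k_0=0$. Orientable $3$-manifolds are spin, and $\rho=O(r^{-4})$, so $(g,0)$ is admissible. Its energy is $E_{f\partial_t}(g,0)=\frac32\int_\Sigma f\tr^\gamma(m)$.
\end{proof}

\section{Constructing the counterterm}\label{sec:counter}
It remains to prove Theorem~\ref{thm:key}. From now on $\kappa=\cO(r^{(1-n)/2})$, and constants depend only on the model end, $N$, $Y$, $\vartheta$ and $\psi_0$.

By Proposition~\ref{prop:psi0}(i), after increasing $s_0$, the map $\psi_0$ embeds $P_0$ onto a submanifold $\cB\subset\Sp$. Its rescalings converge smoothly to a cone over a compact manifold. Hence there are $\epsilon>0$ and $u_1$ such that each $\psi\in\Sp$ with $u=|\psi|^2>u_1$ and $\operatorname{dist}(\psi,\cB)<3\epsilon|\psi|$ has a unique nearest point $\psi_0(\pi(\psi))$ in $\cB$. The map $\pi$ takes values in $P_0$ and is smooth and equivariant. By scaling, its $m$-th derivatives are $O(u^{-m/2})$, and $r\circ\pi$ is comparable to $u$. The vector $\xi(\psi)=\psi-\psi_0(\pi(\psi))$ is normal to $\cB$. We increase $u_1$ when necessary.

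Let $\mu_0$ be a smooth concave non-decreasing function on $[0,\infty)$ that is the identity near $0$ and constant on $[\epsilon^2,\infty)$. Put $\mu=\mu_0(|\xi|^2/u)$, extended by a constant to $\{u>u_1\}$. For a map $F$ on $P_0$, let $\widetilde F$ be $F\circ\pi$ times a fixed cut-off function of $|\xi|^2/u$ that equals $1$ on $[0,\epsilon^2]$ and $0$ on $[4\epsilon^2,\infty)$.

We say that a map on $\{u>u_1\}\subset\Sp$ has \emph{order} $\alpha$ if its $m$-th derivatives are $O(u^{\alpha-m/2})$ for all $m\ge0$. If $F=\cO(r^\alpha)$, then $\widetilde F$ has order $\alpha$.

Now let $(M,g,k)$ be any maximal data and $\psi$ any spinor. Where $u>u_1$, set
\[
\delta=\nb\psi-\widetilde\Xi(\psi),\qquad K=\sqrt u\,\bigl(k-\widetilde{k_0}(\psi)\bigr),\qquad\ee=|\delta|^2+|K|^2 .
\]
These vanish on the model, by which we now mean $(g_0,k_0,\psi_0)$. An \emph{expression of order $\alpha$} is a polynomial of degree at most two in $(\delta,K)$ whose coefficients in degree $m$ are fixed functions of $\psi$ of order $\alpha-\frac m2$. For example, $\nabla\psi$ has order $\frac12$ and $k$ has order $0$. Orders add under multiplication. If $F$ is equivariant of order $\alpha$, then $\nabla(F(\psi))$ is an expression of order $\alpha$. An expression of order $0$ is bounded by $C(1+\ee/u)$.

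We first adjust $V$ so that its lapse and shift on the model are exactly $N$ and $Y$. Put
\[
\lambda=1+\bigl(N/|\psi_0|^2-1\bigr)^{\sim},\qquad y=\vartheta J+\bigl(Y-\vartheta J(\psi_0)\bigr)^{\sim},\qquad V_1=\lambda W+\tfrac12k(y).
\]
By Proposition~\ref{prop:psi0}(iii), $\lambda-1$ has order $-2$ and $y-\vartheta J$ has order $0$. Thus $V_1-V$ has order $0$. As in Lemma~\ref{lem:SL}, $\div V_1=\frac12(\lambda u\rho+j(y))+\mathcal L$, where
\[
\mathcal L=\lambda\bigl(|\nb\psi|^2-|\DW\psi|^2+\tfrac u4|k|^2\bigr)+\la\nabla\lambda,W\ra+\tfrac12\la k,\nabla y\ra .
\]
Since $\widetilde\Xi$ and $\sqrt u\,\widetilde{k_0}$ have order $-\frac12$, both $\mathcal L$ and $Q(\nb\psi,\sqrt u\,k)$ differ from $Q(\delta,K)$ by expressions of order $0$. The counterterm removes the constant and linear parts of $\mathcal L$.

\begin{prop}\label{prop:counter}
There is a vector field $Z$, given by an expression of order $0$ and degree at most one, that equals $V_1$ on the model and satisfies
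\begin{equation}\label{eq:R}
\div(V_1-Z)=\tfrac12\bigl(\lambda u\rho+j(y)\bigr)+Q(\delta,K)+\cR
\end{equation}
with $|\cR|\le Cu^{-1/2}(\ee+u\mu)+Cu^{1/2-n}$.
\end{prop}
\begin{proof}
\emph{Step 1: The ansatz.} We use equivariant fields of the form
\[
Z^m=F^m(\psi)+\sum_iA^{mi}(\psi)[\nabla_i\psi].
\]
Here $F$ has order $0$, and $A^{mi}=-A^{im}$ are one-forms on $\Sp$ of order $-\frac12$ that vanish on $\mathfrak{spin}(n)\psi$. Second derivatives of $\psi$ enter $\div Z$ only through $\frac12\sum A^{mi}[R(e_m,e_i)\psi]$, and this is zero. So $\div Z$ is an expression of order $0$, and \eqref{eq:R} holds with the expression $\cR=\mathcal L-Q(\delta,K)-\div Z$ of order $0$. If $Z=V_1$ on the model, then \eqref{eq:R} shows that on the model
\begin{equation}\label{eq:R0}
\cR=-\tfrac12\cC(g_0,k_0)=O(r^{1/2-n}).
\end{equation}

\emph{Step 2: Variations of the model.} Keep the bundle $P_0$ and replace its solder form $\theta$ by $(1+\varepsilon\eta)\theta$, where $\eta$ is any endomorphism field. This defines a family of metrics with spin structure $P_0$. Add $\varepsilon p$ to the frame components of $k_0$, with $p$ trace-free. Replace $\psi_0$ by $\psi_0+\varepsilon\xi$, where the spinor $\xi$ is normal to $\cB$. Along this family, $\pi\circ\psi$ remains the identity of $P_0$. Dots denote derivatives at $\varepsilon=0$.

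The variation $\dot\Gamma\in\R^n\otimes\mathfrak{spin}(n)$ of the Levi-Civita connection is given by
\[
\dot\Gamma_me_i-\dot\Gamma_ie_m=(\nabla_i\eta)e_m-(\nabla_m\eta)e_i .
\]
This relation is a linear isomorphism between $\dot\Gamma$ and the antisymmetrized derivative of $\eta$. Furthermore,
\[
\dot\delta_i=\nabla_i\xi-\tfrac12e_i\sigma\xi-\nabla_{\eta e_i}\psi_0+\dot\Gamma_i\psi_0,\qquad\dot K=\sqrt u\,p .
\]
At a given point we can prescribe $\xi$, $p$, $\eta$, $\dot\Gamma$ and the normal part of $\nabla\xi$ freely. The tangent space of $\cB$ is spanned by the $\nabla_i\psi_0$ and by $\mathfrak{spin}(n)\psi_0$. Hence every triple $(\xi,\dot\delta,\dot K)$, with $\xi$ normal and $\dot K$ trace-free, occurs.

Write $\mathfrak n=|\xi|+|\dot\delta|+|\dot K|$. We call a term \emph{negligible} if it is bounded by $Cr^{-n/2}\mathfrak n$. The variation of an expression of order $\alpha$ is at most $Cr^{\alpha-1/2}\mathfrak n$. Let $z$ be $s$ or one of the functions $z^\alpha$ that embed $\Sigma$. Near $\cB$, the derivative $\nabla_i(z\circ\pi\circ\psi)$ has order $0$, and its variation is $-dz(\eta e_i)$. Thus
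\begin{equation}\label{eq:eta}
|ds\circ\eta|+\sum_\alpha|dz^\alpha\circ\eta|\le Cr^{-1/2}\mathfrak n,\qquad|\eta|\le Cr^{1/2}\mathfrak n .
\end{equation}
We will construct $Z=Z_1+Z_2+Z_3$ so that $\dot\cR$ is negligible.

\emph{Step 3: Removing derivatives from $\dot\cR$.} Let $V_0$ and $\Pi^i$ be the values of $V_1$ and of $\partial\mathcal L/\partial\delta_i$ on the model. Then
\[
\Pi^i=2\Xi_i+\vartheta k_0(e_i)e_0\psi_0+\cO(r^{-3/2})=\cO(r^{-1/2}),\qquad V_0^i=\tfrac12\la\Pi^i,\psi_0\ra+\cO(r^{-1}).
\]
Put $Z_1^m=\widetilde{V_0^m}(\psi)+\la\widetilde{\Pi^m}(\psi),\xi(\psi)\ra$. In the variation of $\mathcal L-\div Z_1$, the terms with $\nabla\xi$ cancel and $\nabla p$ does not occur. The terms with $\nabla\eta$ are
\[
\sum_i\la\Pi^i,\dot\Gamma_i\psi_0\ra-\la\dot\Gamma_iV_0,e_i\ra=-\sum_{m,i}\la a^{mi},(\nabla_m\eta)e_i\ra .
\]
This equation defines vectors $a^{mi}=-a^{im}$. By Proposition~\ref{prop:psi0}(iv), $a=\cO(r^{-1})$. As a one-form on the cylinder $P_0$, the solder form is $\cO(r)$, and it vanishes on vertical vectors. Therefore
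\[
Z_2^m=\sum_i\bigl\la\widetilde{a^{mi}}(\psi),\ \theta(d\pi[\nabla_i\psi])-e_i\bigr\ra
\]
has the form required in Step 1. It vanishes on the model, and $\dot Z_2^m=-\sum_i\la a^{mi},\eta e_i\ra$. So for $Z=Z_1+Z_2$, the variation $\dot\cR$ depends algebraically on $(\xi,\eta,p)$.

Now take compactly supported variations, differentiate \eqref{eq:R} and integrate over the model end. The left-hand side integrates to zero, because $V_1-Z$ vanishes on the model. The term $Q(\delta,K)$ has zero variation. Hence
\[
\int\dot\cR=-\frac12\int\la\kappa_g,\dot g\ra+\la\kappa_k,\dot k\ra+(\lambda u)^{\textstyle\cdot}\rho_0+j_0(\dot y-\eta Y),
\]
where $\dot g=\eta+\eta^{\mathsf T}$ and $\dot k=p+k_0*\eta$. Both integrands are algebraic in $(\xi,\eta,p)$, so they agree pointwise. On the right, all terms but the first are negligible by \eqref{eq:eta} and Lemmas~\ref{lem:model} and~\ref{lem:KID}. Thus $\dot\cR=-\la\kappa_g,\eta\ra$ up to negligible terms.

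\emph{Step 4: The remaining linear term.} Pair $\kappa$ with $(\Lie_\upsilon g_0,\Lie_\upsilon k_0)$ for compactly supported vector fields $\upsilon$. Since $(\rho,j)$ is natural under diffeomorphisms, this expresses $\div\kappa_g$ through contractions of $\kappa_k$ with $k_0$, and of $(N,Y)$ with $(\rho_0,j_0)$, with one derivative each. So $\div\kappa_g=\cO(r^{-(n+1)/2})$. The tangential part of this equation reads $(\partial_s+n)\kappa_g(\nu,e_a)=\cO(r^{-(n+1)/2})$. Integration gives $\kappa_g(\nu,e_a)=\cO(r^{-(n+1)/2})$.

By this and \eqref{eq:eta}, only the tangential part of $\kappa_g$ matters. The $dz^\alpha$ span $T^*\Sigma$ and have length $O(r^{-1})$. Hence, up to negligible terms,
\[
\la\kappa_g,\eta\ra=\sum_\alpha dz^\alpha(\eta b_\alpha)
\]
with tangential vector fields $b_\alpha=\cO(r^{(3-n)/2})$. Integrating from $s_0$, we find tangential $B_\alpha=\cO(r^{(3-n)/2})$ with $(\partial_s+n-2)B_\alpha=b_\alpha$. The bivectors $A_\alpha=\nu\otimes B_\alpha-B_\alpha\otimes\nu$ then satisfy $\div A_\alpha=b_\alpha+\cO(r^{(1-n)/2})$. Set
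\[
Z_3^m=\sum_{\alpha,i}\widetilde{A_\alpha^{mi}}(\psi)\,\nabla_i(z^\alpha\circ\pi\circ\psi)-\Bigl(\sum_{\alpha,i}A_\alpha^{mi}\nabla_iz^\alpha\Bigr)^{\sim}(\psi).
\]
Since $n\ge3$, this field has the form required in Step 1. It vanishes on the model.

The second summand has order $\frac{1-n}2$, so the variation of its divergence is negligible. The divergence of the first summand is $\sum_\alpha\la\div\widetilde{A_\alpha}(\psi),\nabla(z^\alpha\circ\pi\circ\psi)\ra$. Varying its first factor gives a negligible term, as $|dz^\alpha|=O(r^{-1})$. Varying its second factor gives $-\sum_\alpha dz^\alpha(\eta b_\alpha)$ up to negligible terms. Consequently, $\dot\cR$ is negligible for $Z=Z_1+Z_2+Z_3$.

\emph{Step 5: Taylor expansion.} Suppose that $|\xi(\psi)|^2\le\epsilon^2u$. Expand $\cR$, as a function of $(\psi,\delta,K)$, about $(\psi_0(\pi(\psi)),0,0)$. The constant term is \eqref{eq:R0}, and the linear term is negligible by Steps 2 and 4. Since $\cR$ has order $0$, we get
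\[
|\cR|\le Cu^{1/2-n}+Cu^{-n/2}\bigl(|\xi|+\sqrt\ee\bigr)+Cu^{-1}\bigl(|\xi|^2+\ee\bigr).
\]
Young's inequality and $|\xi|^2\le Cu\mu$ give the claim. For all other $\psi$, the function $\mu$ is a positive constant, and $|\cR|\le C(1+\ee/u)$ suffices.
\end{proof}

We have no control on the volume of $M$, so the error terms in Proposition~\ref{prop:counter} must themselves be bounded by divergences. For this we use the Dirac current $U$.

Let $L>u_1$ be a large parameter; constants will not depend on it. Let $\zeta$ be a fixed cut-off function of $u/L$ that equals $0$ for $u\le2L$ and $1$ for $u\ge3L$. Put $\Omega=\{u>2L\}$ and $w=(u/L)^{1/2-n}1_\Omega$. Outside $\Omega$, we redefine $\ee=|\nb\psi|^2+u|k|^2$. Then
\begin{equation}\label{eq:nb}
|\nb\psi|\le\sqrt\ee+Cu^{-1/2}1_\Omega .
\end{equation}
Finally, let $v=(1-\sqrt{L/u})_+$ and $G=(u/L)^{-n}v^2$. The latter is a $C^1$-function of $u$ that vanishes for $u\le L$.

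\begin{lem}\label{lem:hardy}
There are constants $c,C>0$ such that, for large $L$,
\[
\div(\zeta\mu U)\ge\tfrac12u\mu1_\Omega-C\ee-CLw,\qquad\div(GU)\ge cLw-C\ee .
\]
\end{lem}
\begin{proof}
We work on $\Omega$ for the first inequality. Suppose that $|\xi|^2\le\epsilon^2u$. Since $\xi$ is orthogonal to the tangent vector $\nabla_i\psi_0=\Xi_i+\frac12e_i\sigma\psi_0$ of $\cB$ at the nearest point,
\[
\nabla_i|\xi|^2=2\la\xi,\nabla_i\psi\ra=2\la\xi,\delta_i\ra+\la\xi,e_i\sigma\xi\ra .
\]
So $|\nabla|\xi|^2|\le|\xi|^2+2|\xi||\delta|$. By \eqref{eq:current}, also $|\nabla u|\le u+2\sqrt u\,|\delta|+C$. The concavity of $\mu_0$ now yields, on all of $\Omega$,
\[
|\nabla\mu|\le(2+C/u)\mu+C\sqrt{\mu/u}\,|\delta| .
\]
Using \eqref{eq:current} again, and $n\ge3$, we find
\[
\div(\mu U)\ge(n-2)u\mu-C\mu-C\sqrt{u\mu}\,|\delta|\ge\tfrac12u\mu-C\ee .
\]
The cut-off $\zeta$ causes errors only where $2L\le u\le3L$. There they are at most $C(L+\ee)$. This proves the first inequality.

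For the second one, assume that $u>L$ and put $b=|U|^2/u^2\in[0,1]$. We have $uG'=(u/L)^{-n}(v(1-v)-nv^2)$. Hence \eqref{eq:current} gives
\[
\div(GU)\ge(u/L)^{-n}\Bigl(u\bigl(nv^2(1-b)+v(1-v)b\bigr)-Cv\sqrt u\,|\nb\psi|\Bigr).
\]
The first term is at least $(u/L)^{-n}uv^2(1-v)=L(u/L)^{1/2-n}v^2$. By \eqref{eq:nb} and Young's inequality, the term subtracted is at most $\frac12L(u/L)^{1-2n}v^2+C\ee+Cw$. As $v\ge1-2^{-1/2}$ on $\Omega$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Define
\[
\mathcal N=u+\zeta(\lambda-1)u,\qquad\mathcal Y=\vartheta J+\zeta(y-\vartheta J),\qquad V_2=V+\zeta(V_1-V-Z).
\]
Since $\mathcal N\ge u-C1_\Omega$ and $|\mathcal Y|\le\vartheta u+C1_\Omega$, we have $\mathcal N\ge|\mathcal Y|$ for large $L$. The other assertions of the first item hold by construction.

We have
\[
\div V_2=(1-\zeta)\div V+\zeta\div(V_1-Z)+\la\nabla\zeta,V_1-V-Z\ra .
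\]
We apply Lemma~\ref{lem:SL} to the first term and Proposition~\ref{prop:counter} to the second. Where $2L\le u\le3L$, the third term and $Q(\nb\psi,\sqrt u\,k)-Q(\delta,K)$ are at most $C(1+\ee/L)$ in absolute value. On $\Omega$, Proposition~\ref{prop:psi0}(ii) gives $\sum_ie_i\delta_i=\DW\psi+O(u^{1/2-n})$. With \eqref{eq:Q}, we obtain on all of $M$
\[
\div V_2\ge\tfrac12\bigl(\mathcal N\rho+j(\mathcal Y)\bigr)-2|\DW\psi|^2+\tfrac{1-\vartheta}4\ee-CL^{-1/2}(\ee+u\mu1_\Omega)-Cw .
\]
Now put $V_3=V_2+L^{-1/2}(C_1\zeta\mu+C_2G)U$. Choose first $C_1$ and then $C_2$ large, both independently of $L$. By Lemma~\ref{lem:hardy}, the terms with $u\mu$ and with $w$ are absorbed at the cost of a term $CL^{-1/2}\ee$. We fix $L$ so large that the total coefficient of $\ee$ is positive. Then
\[
\div V_3\ge\tfrac12\bigl(\mathcal N\rho+j(\mathcal Y)\bigr)-2|\DW\psi|^2 .
\]
The field $V_3$ vanishes outside the support of $\psi$. Far out in the distinguished end we are on the model, so $V_2=V_1-Z=0$ and $\mu=0$ there. The flux of $V_3$ through $\{r=R\}$ therefore tends to $C_2L^{n-1/2}\int_\Sigma N_\infty^{1-n}$ as $R\to\infty$. This number does not depend on $(M,g,k,\psi)$, and the divergence theorem completes the proof.
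\end{proof}

\end{document}
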